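\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Bubble towers in low dimensions]{Infinite time bubble towers in the energy critical heat equation in dimensions four, five and six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy critical heat equation $u_t=\Delta u+|u|^{\frac4{n-2}}u$ in $\R^n$ for $n=4,5,6$. For each $k\ge2$ we find a smooth, compactly supported initial condition whose solution is global and blows up as $t\to+\infty$, only at the origin, as a tower of $k$ bubbles with alternating signs. The bubbles are scalings of steady states taken from a compact family. They have the symmetries of a harmonic polynomial of degree $\ell$, and their scales satisfy
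$$\mu_j(t)\asymp t^{-\alpha_j},\qquad \alpha_j=\frac12\Big(\Big(\frac{n+2\ell-2}{n+2\ell-6}\Big)^{j-1}-1\Big).$$
Towers were known to exist for $n\ge6$, and to be impossible for radial solutions when $n\le5$. It follows that towers of any height exist in every dimension $n\ge4$. The phenomenon survives all small symmetric perturbations in the energy space after adjusting $k$ parameters. The proof uses no nondegeneracy of the bubbles.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with solutions of
\begin{equation}\label{F}
\left\{\begin{aligned}
u_t&=\Delta u+f(u)\quad\text{in }\R^n\times(0,\infty),\\
u(\cdot,0)&=u_0\quad\text{in }\R^n,
\end{aligned}\right.
\qquad f(u)=|u|^{p-1}u,\quad p=\frac{n+2}{n-2},
\end{equation}
that exist for all times and become unbounded as $t\to+\infty$. The equation is the gradient flow in $L^2$ of
$$J(u)=\int_{\R^n}\frac12|\nabla u|^2-\frac1{p+1}|u|^{p+1},$$
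and its steady states solve
\begin{equation}\label{Y}
\Delta W+f(W)=0\quad\text{in }\R^n,\qquad W\in\dot H^1(\R^n).
\end{equation}
By Struwe's theorem \cite{St}, a global solution that is bounded in $\dot H^1$ splits, along a sequence of times, into a sum of scaled and translated solutions of \eqref{Y}, called bubbles. See \cite{Ar1,Ar2} for versions that are continuous in time. One speaks of a \emph{bubble tower} when several bubbles share their center and have separated scales.

\medskip
The first towers for \eqref{F} are due to del Pino, Musso and Wei \cite{dMW}. For $n\ge7$ and any $k\ge 2$ they found radial solutions
\begin{equation}\label{old}
u=\sum_{j=1}^k(-1)^{j-1}\mu_j^{-\frac{n-2}2}U\Big(\frac x{\mu_j}\Big)+o(1),\qquad \mu_j\sim\beta_jt^{-\frac12\left(\left(\frac{n-2}{n-6}\right)^{j-1}-1\right)},
\end{equation}
where $U$ is the Aubin--Talenti bubble. The radial picture is by now complete for solutions bounded in $\dot H^1$. K.~Kim and Merle \cite{KM1} showed that for $n\ge7$ every tower is of the form \eqref{old}, up to scaling and sign. Jeong and T.~Kim \cite{JK} constructed and classified the towers in dimension $6$, where the rates are exponentials and iterated exponentials. T.~Kim \cite{TK} proved that for $n=3,4,5$ such a radial solution has at most one bubble.

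\medskip
Our aim is to show that, in dimensions $4$ and $5$, this obstruction is due to the radial symmetry and not to the equation. We use bubbles that vanish to high order at their center and decay fast at infinity. Let $P$ be one of the following harmonic polynomials, and let $\ell$ be its degree:
\begin{equation}\label{P}
\begin{array}{llll}
n=4:&\R^4=\mathbb C^2,&P=\operatorname{Im}(z_1^{\ell-1}z_2),&\text{any }\ell\ge3;\\[2pt]
n=5:&\R^5=\{x\in\R^{3\times3}: x=x^T,\ \operatorname{tr}x=0\},&P=\det x,&\ell=3;\\[2pt]
n=6:&\R^6=\R^3\times\R^3,&P=|x'|^2-|x''|^2,&\ell=2.
\end{array}
\end{equation}
For $n=5$ the norm is $|x|^2=\operatorname{tr}x^2$. Let $G$ be the group of those $O\in O(n)$ for which $P\circ O=\ve(O)P$ with $\ve(O)=\pm1$, and set
$$X=\{u\in\dot H^1(\R^n):\ u\circ O=\ve(O)u\ \text{ for all }O\in G\}.$$
In \S\ref{s2} we define a compact set $\KK\subset X\setminus\{0\}$ of solutions of \eqref{Y}. Its elements have the same sign as $P$.

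\begin{theorem}\label{teo1}
Let $n\in\{4,5,6\}$, let $P$ be as in \eqref{P} and let $k\ge2$. There is $u_0\in X\cap C_c^\infty(\R^n)$ such that the solution of \eqref{F} is global and
\begin{equation}\label{forma}
u(x,t)=\sum_{j=1}^k(-1)^{j-1}\mu_j(t)^{-\frac{n-2}2}\,W_{j,t}\Big(\frac x{\mu_j(t)}\Big)+o(1)\quad\text{in }\dot H^1(\R^n)
\end{equation}
as $t\to+\infty$. Here $W_{j,t}\in\KK$, and for $t\ge1$
\begin{equation}\label{rates}
C^{-1}t^{-\alpha_j}\le\mu_j(t)\le Ct^{-\alpha_j},\qquad \alpha_j=\frac12\Big(\frac{n+2\ell-2}{n+2\ell-6}\Big)^{j-1}-\frac12 .
\end{equation}
Moreover $\|u(\cdot,t)\|_{L^\infty}\asymp t^{\frac{n-2}2\alpha_k}$ for $t\ge1$, and $u$ is bounded in $\{|x|\ge r\}\times[1,\infty)$ for every $r>0$.
\end{theorem}

Together with \cite{dMW}, this gives infinite time towers of any height, with power rates, in \emph{every dimension $n\ge4$}. The exponents are those of \eqref{old} with $n$ replaced by $n+2\ell$. For $n=4$ we get infinitely many different laws, one for each $\ell$. The proof also gives a stability statement, in which the perturbation need not satisfy any pointwise decay.

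\begin{corollary}\label{coro1}
Given $\eta>0$, one can choose $u_0$ in Theorem \ref{teo1}, functions $\omega_1,\dots,\omega_k\in X\cap C_c^\infty(\R^n)$ and $\delta_0>0$ with the following property. For each $z\in X$ with $\|\nabla z\|_{L^2}\le\delta_0$ there are numbers $|c_j(z)|\le\eta$ such that the solution with initial condition
$$u_0+z+\sum_{j=1}^kc_j(z)\,\omega_j$$
satisfies all the conclusions of Theorem \ref{teo1}.
\end{corollary}

Two questions remain open. The first is the case $n=3$. Our compactness comes from a group all of whose orbits on the sphere are infinite, and in $O(3)$ such a group is transitive. The second is whether $W_{j,t}$ and $t^{\alpha_j}\mu_j(t)$ converge. They do if $\KK$ is finite (Remark \ref{rem}), but we do not know that it is. In any case, by compactness every sequence of times has a subsequence along which \eqref{forma} holds with fixed steady states.

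\medskip
Sign-changing solutions of \eqref{Y} were first obtained through symmetries by Ding \cite{Di}. Those in $\KK$ are of the type considered by Clapp \cite{Cl}. Nondegeneracy is known for certain other sign-changing solutions \cite{MW,NP}, and nondegenerate ones serve as blow-up profiles at isolated points in \cite{dMWZ}. Non-radial dynamics of Aubin--Talenti bubbles at distinct points is analyzed for $n\ge7$ in \cite{KM2}. For ancient towers see \cite{SWZ}, and for towers in wave equations see \cite{CHS,HK}.

\medskip
We use the energy method rather than the gluing scheme of \cite{dMW}. Two ideas come from Collot, Merle and Rapha\"el \cite{CMR} and from \cite{KM1}: the dissipation $\|u_t\|_{L^2}$ controls both the remainder and the interactions, and the scales should be corrected by a term linear in the remainder. That equivariance raises the effective dimension is familiar from the harmonic map flow \cite{GNT,KM1}.

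The new difficulty is that we know nothing about the kernel of the linearized operator, so there are no orthogonality conditions to impose. Instead we extract each bubble from the solution by solving an elliptic equation, \eqref{wj} below. We then measure its scale by the second moment of its energy density, whose variation has an exact form whatever the kernel is. Weighted energies of this kind appear in \cite{GK,Wa,TI}. The initial condition is selected by a topological argument of Wa\.zewski type, as in \cite{CMM}.

\medskip
In \S\ref{s2} we describe the class $X$ and its steady states. In \S\ref{s3} we decompose functions close to a tower, and in \S\ref{s4} we derive the equations for the scales. Theorem \ref{teo1} and Corollary \ref{coro1} are proved together in \S\ref{s5}. The interaction estimate stated in \S\ref{s3} is proved in \S\ref{s6}.

\medskip
We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. We write $A\les B$ for $A\le CB$, and $A\asymp B$ if $A\les B\les A$. We set
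$$a=\frac{n-2}2,\qquad D=\ell+a,$$
and note that in all cases of \eqref{P} we have $2\le p\le3$ and $D>3$.

\section{The symmetry class and its bubbles}\label{s2}

We recall the Cauchy theory \cite{BC,We}. For $u_0\in\dot H^1$ there is a unique maximal solution $u\in C([0,t_{\max});\dot H^1)$. It is classical and bounded on compact subintervals of $(0,t_{\max})$, it depends continuously on $u_0$, and $\frac d{dt}J(u)=-\|u_t\|_{L^2}^2$. If $t_{\max}<\infty$, then $\|u(t)\|_{L^\infty}$ is unbounded as $t\to t_{\max}$. Since $u_t$ solves a heat equation with potential $f'(u)$, we have $u_t\in C((0,t_{\max});H^1)$. By uniqueness the flow preserves $X$.

\begin{lemma}\label{sym}
The polynomial $P$ is harmonic and $\{P>0\}$ is connected. Each zero of $P$ is fixed by some $O\in G$ with $\ve(O)=-1$. The orbits of $\ker\ve$ in $\R^n\setminus\{0\}$ have dimension at least $d$, where $d=1$ for $n=4$ and $d=2$ for $n=5,6$.
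\end{lemma}

\begin{proof}
Let $n=4$ and $z_i=r_ie^{i\theta_i}$. Then $P$ is the imaginary part of a holomorphic function, and
$$\{P>0\}=\{r_1r_2>0,\ (\ell-1)\theta_1+\theta_2\in(0,\pi)\bmod2\pi\}$$
is connected. At a zero we may choose the angles so that $(\ell-1)\theta_1+\theta_2\in\pi\mathbb Z$. The map $w\mapsto(e^{2i\theta_1}\bar w_1,e^{2i\theta_2}\bar w_2)$ then fixes this zero and reverses the sign of $P$. The circle action $(e^{i\theta}z_1,e^{-i(\ell-1)\theta}z_2)$ preserves $P$ and fixes only the origin.

For $n=5$, conjugation by $SO(3)$ preserves $P$, and its nonzero orbits have dimension $2$ or $3$. The function $\Delta P$ is linear and invariant, hence zero. The set $\{P>0\}$ consists of the matrices with one positive and two negative eigenvalues, and is connected. If $\det x=0$, the spectrum of $x$ is symmetric, so $x=-QxQ^T$ for some $Q\in SO(3)$.

For $n=6$ we use $O(3)\times O(3)$ and the maps $(y',y'')\mapsto(Q^{-1}y'',Qy')$ with $Q\in O(3)$. Such a map fixes $x$ if $Qx'=x''$.
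\end{proof}

\subsection{Cylindrical variables}
We identify $u$ with the function $v$ on $\CC=\R\times S^{n-1}$ given by
$$u(x)=|x|^{-a}v(s,x/|x|),\qquad s=\log|x|.$$
Scaling by $\mu$ becomes translation by $\log\mu$. We write $v'=v_s$, and $\ip\cdot\cdot$ is the product of $L^2(\CC)$ or the duality it induces. Set
$$L=-\partial_s^2+\mathcal A,\qquad\mathcal A=-\Delta_{S^{n-1}}+a^2,\qquad\tau(v)=-Lv+f(v).$$
The norm of $X$ is $\|v\|^2=\ip{Lv}v$, which is equivalent to that of $H^1(\CC)$. The dual norm is $\|h\|_{-1}=\|L^{-1}h\|$. We have $J(v)=\int_\CC e[v]$, where
$$e[v]=\tfrac12(|\nabla v|^2+a^2v^2)-\tfrac1{p+1}|v|^{p+1}.$$
Equation \eqref{F} becomes
\begin{equation}\label{cyl}
e^{2s}v_t=\tau(v),\qquad -\frac d{dt}J(v)=T^2,\qquad T:=\|e^{-s}\tau(v)\|_{L^2}=\|e^sv_t\|_{L^2}.
\end{equation}
From now on all functions on $\CC$ have the symmetries of $X$, apart from cut-offs and weights.

Let $[h]_0(s)$ and $[v]_1(s)$ be the $L^2$ and $H^1$ norms on $(s-1,s+1)\times S^{n-1}$. We use the following theorem of Hebey and Vaugon \cite{HV}. On a closed $n$-manifold, consider the $H^1$ functions invariant under a compact group of isometries whose orbits have dimension at least $d<n-2$. They embed in $L^q$ for $q\le\frac{2(n-d)}{n-d-2}$, and compactly if the inequality is strict.

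In our three cases this exponent is $6,6,4$, while $2p=6,\frac{14}3,4$. After reflecting in $s$, we see that $X$ embeds in $L^{2p}_{loc}(\CC)$, and compactly in $L^{p+1}_{loc}(\CC)$. H\"older's inequality gives
\begin{equation}\label{prod}
\Big[\prod_i|v_i|^{\theta_i}\Big]_0\les\prod_i[v_i]_1^{\theta_i}\qquad\text{if }\theta_i\ge0,\ \sum_i\theta_i=p.
\end{equation}
All nonlinear terms below are estimated by a pointwise inequality followed by \eqref{prod}.

Let $Y$ be the restriction of $P$ to the sphere, normalized in $L^2$. By Lemma \ref{sym}, a symmetric spherical harmonic vanishes where $Y=0$. It is therefore a Dirichlet eigenfunction of the connected set $\{Y>0\}$, where $Y$ is the first eigenfunction. So on symmetric functions the lowest eigenvalue of $\mathcal A$ is $D^2$, it is simple, and all others are at least $(D+1)^2$.

The kernel of $L^{-1}$ is $(2\sqrt{\mathcal A})^{-1}e^{-\sqrt{\mathcal A}|s-\sigma|}$. With Caccioppoli's inequality this yields
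\begin{equation}\label{green}
[L^{-1}h]_1(s)\les\int_\R e^{-D|s-\sigma|}[h]_0(\sigma)\,d\sigma .
\end{equation}
Since $D>1$, Young's inequality gives, for any weight with $|(\log\varpi)'|\le1$,
\begin{equation}\label{young}
\|\varpi\,[L^{-1}h]_1\|_{L^2(\R)}\les\|\varpi\,[h]_0\|_{L^2(\R)}.
\end{equation}

\subsection{The steady states}
Let
$$N(v)=\|v\|^2-\int_\CC|v|^{p+1},\qquad S=\inf\{J(v):\ v\in X\setminus\{0\},\ N(v)=0\}.$$
We have $J=\frac1n\|v\|^2+\frac1{p+1}N$, and $S>0$ by Sobolev's inequality.

\begin{lemma}\label{PS}
Suppose that $\|\tau(v_i)\|_{-1}\to0$ and $J(v_i)\to c\in(0,2S)$. Then, up to translations and a subsequence, $v_i$ converges in $X$ to a steady state $W$, and $WY$ does not change sign. In particular $S$ is attained by a steady state $Q$ with $QY\ge0$.
\end{lemma}

\begin{proof}
Both $\|v_i\|^2$ and $\int|v_i|^{p+1}$ tend to $nc$. We have
$$\int|v|^{p+1}\les\|v\|^2\sup_s\|v\|^{p-1}_{L^{p+1}((s-1,s+1)\times S^{n-1})}.$$
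By local compactness, suitable translates therefore converge weakly to a steady state $W\ne0$, and $J(W)\ge S$.

By the Brezis--Lieb lemma, $\|v_i-W\|^2$ and $\int|v_i-W|^{p+1}$ both tend to $n(c-J(W))$. If this limit were positive, the definition of $S$ would give $c-J(W)\ge S$, which is impossible. So the convergence is strong.

The function $W$ is $C^2$ and vanishes where $Y=0$. Hence $W\mathbf 1_{\{WY>0\}}$ and $W\mathbf 1_{\{WY<0\}}$ lie in $X$ and satisfy $N=0$. Since $J(W)<2S$, one of them is zero. The last statement follows from Ekeland's principle.
\end{proof}

Consider the steady states $W\in X$ with $0<J(W)\le\frac32S$ and $WY\ge0$. By Lemma \ref{PS} they form a compact set modulo translations. Translate each of them so that $[W]_1$ is maximal at $s=0$. Then $[W]_1(s)\to0$ uniformly as $|s|\to\infty$.

Apply \eqref{green} to $W=L^{-1}f(W)$. Multiplying by $\min\{e^{\theta|s|},K\}$ with $D/2<\theta<D$, absorbing the region where $[W]_1$ is small and letting $K\to\infty$, we get $[W]_1\les e^{-\theta|s|}$. Since $p\theta>D$, a second application gives
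\begin{equation}\label{decay}
[W]_1(s)\le C_0e^{-D|s|}.
\end{equation}

Next translate so that $\int sW^2=0$, and let $\zeta(s)=s\chi(|s|/R_0)$ with $R_0$ large. After one more small translation,
\begin{equation}\label{center}
\int_\CC\zeta W^2=0,\qquad\int_\CC\zeta'(s-\sigma)W^2\ge c>0\quad\text{for }|\sigma|\le1 .
\end{equation}
\emph{We let $\KK$ be the set of steady states so normalized.} It is compact, it contains exactly one translate of each of them, and \eqref{decay} holds on it with a uniform $C_0$. We take $Q\in\KK$.

For $W\in\KK$ set
$$A(W)=\frac1{2D}\int_\CC e^{-Ds}f(W)Y,\qquad B(W)=\frac1{2D}\int_\CC e^{Ds}f(W)Y.$$
We separate the mode $Y$ in $W=L^{-1}f(W)$. Using $[f(W)]_0\les e^{-2D|s|}$ and the spectral gap, we obtain
\begin{equation}\label{tail}
\big[W-A(W)e^{Ds}Y\big]_1(s)\les e^{(D+1)s}\qquad\text{for all }s\in\R.
\end{equation}

Finally, for $[w]_1\les e^{-D|s|}$ we define the second moment $M(w)=\int_\CC e^{2s}e[w]$. Integration by parts gives
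\begin{equation}\label{dM}
dM(w)[\phi]=-\int_\CC e^{2s}\tau(w)\phi-2\int_\CC e^{2s}w'\phi .
\end{equation}
Differentiating $M(W(\cdot+\sigma))=e^{-2\sigma}M(W)$, we find $M(W)=\int e^{2s}(W')^2$. Thus $A$, $B$ and $M$ are positive and continuous on $\KK$, and so they are all $\asymp1$ there.

\section{The ansatz and the remainder}\label{s3}

Let $\NN_\delta$ be the open set of those $v\in X$ for which there are $W_j\in\KK$ and $\sigma_j\in\R$ with
\begin{equation}\label{Nd}
\Big\|v-\sum_{j=1}^k(-1)^{j-1}W_j(\cdot-\sigma_j)\Big\|<\delta,\qquad e^{\sigma_j-\sigma_{j-1}}<\delta\quad(2\le j\le k).
\end{equation}
In \S\ref{s3}, \S\ref{s4} and \S\ref{s6}, $o(1)$ denotes a quantity that tends to zero with $\delta$, uniformly in $\NN_\delta$.

The $\sigma_j$ are determined by $v$ up to $o(1)$. Indeed, as $\delta\to0$, the translates $v(\cdot+\sigma)$ can have a nonzero weak limit only if $\sigma$ stays at bounded distance from some $\sigma_j$, and $\KK$ contains only one translate of each of its elements. By \eqref{center} there is a unique $s_j$ with $|s_j-\sigma_j|\le1$ and
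\begin{equation}\label{sj}
\int_\CC\zeta(s-s_j)\,v^2=0 .
\end{equation}
It satisfies $s_j-\sigma_j=o(1)$, and it is a well defined $C^1$ function of $v$. We set
$$\mu_j=e^{s_j},\qquad\la_j=\frac{\mu_j}{\mu_{j-1}}\quad(2\le j\le k),\qquad\la_1=\la_{k+1}=0,\qquad\la=\max_j\la_j,$$
$$E_j(s)=e^{-D|s-s_j|},\qquad\|w\|_j=\sup_s\frac{[w]_1}{E_j},\qquad V_j=(-1)^{j-1}W_j(\cdot-s_j).$$
By \eqref{green},
\begin{equation}\label{greenj}
\|L^{-1}h\|_j\les\int_\R E_j^{-1}[h]_0\,ds .
\end{equation}

Let $\chi_j=\chi(|s-s_j|/R)$, where $R$ is large. We define the $j$-th bubble $w_j$ of $v$ as the solution of
\begin{equation}\label{wj}
Lw_j=\chi_jf(v)+(1-\chi_j)f(w_j).
\end{equation}

\begin{lemma}\label{dec}
If $R$ is large and then $\delta$ is small, \eqref{wj} has a unique solution with $\|w_j\|_j\le C_0+1$. It is a $C^1$ function of $v\in\NN_\delta$, and $\|w_j-V_j\|_j=o(1)$.
\end{lemma}

\begin{proof}
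Let $\Gamma(w)=L^{-1}\big(\chi_jf(v)+(1-\chi_j)f(w)\big)$. By \eqref{prod} and \eqref{greenj}, its Lipschitz constant on the ball $\|w\|_j\le C_0+1$ is at most
$$C\int_{|s|\ge R-1}e^{-(p-1)D|s|}\,ds\le\frac12 .$$
Also $\Gamma(V_j)-V_j=L^{-1}\big(\chi_j(f(v)-f(V_j))\big)$ has norm $o(1)$. The contraction principle and the implicit function theorem give the result.
\end{proof}

We write
$$v=w+\vp,\qquad w=\sum_jw_j,\qquad\tau=\tau(v),\qquad\tau_j=\tau(w_j)=\chi_j\big(f(w_j)-f(v)\big).$$
Then $\|\vp\|=o(1)$, and $w_j\in H^2(\CC)$. When $T=\|e^{-s}\tau\|_{L^2}$ is finite, we also use
$$\gamma=\|e^{-s}[\vp]_1\|_{L^2(\R)},\qquad b=\sum_{j=2}^k\frac{\la_j^D}{\mu_j},\qquad r_j=\|\tau_j\|_{L^2}+\sup_sE_j^{1/2}[\vp]_1 .$$

\begin{lemma}\label{rest}
If $R$ is large and then $\delta$ is small, we have $r_j=o(1)$ and
\begin{equation}\label{rest1}
\|\vp\|+\|\tau_j\|_{L^2}\les\|\tau\|_{-1}+\la .
\end{equation}
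If $T<\infty$, then also
\begin{equation}\label{rest2}
\gamma\les T+b,\qquad[\vp]_1(s)\les\gamma e^s,\qquad r_j\les\mu_j(\gamma+b).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar\chi=\sum_j\chi_j$. The $\chi_j$ have disjoint supports, and \eqref{wj} gives
$$L\vp=-\tau+(1-\bar\chi)\big(f(v)-f(w)\big)+I,$$
$$I=(1-\bar\chi)\Big(f(w)-\sum_if(w_i)\Big)-\sum_{i\ne j}\chi_jf(w_i).$$
The middle term has $[\,\cdot\,]_0\le C(e^{-DR}+\|\vp\|)^{p-1}[\vp]_1$, with $C$ independent of $R$. We now fix $R$ so large that this term can be absorbed in the estimates below. Constants may depend on $R$ from here on.

Since $|f(w)-\sum f(w_i)|\les\sum_{i\ne j}|w_i|^{p-1}|w_j|$ and $p\ge2$, we have $[I]_0\les\sum_{i\ne j}E_iE_j$. For $i<j$, the function $E_iE_j$ equals $(\mu_j/\mu_i)^D$ on $[s_j,s_i]$ and decays at rate $2D$ outside. Hence $\|I\|_{L^2}\les\la$ and $\|e^{-s}I\|_{L^2}\les b$.

The first bound gives $\|\vp\|\les\|\tau\|_{-1}+\la$. The second, used in \eqref{young} with $\varpi=\min\{e^{-s},K\}$ and $K\to\infty$, gives $\gamma\les T+b$. The pointwise bound on $[\vp]_1$ follows from the definition of $\gamma$. Finally,
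$$\|\tau_j\|_{L^2}\les\sup_{|s-s_j|\le2R+1}[\vp]_1+\la_j^D+\la_{j+1}^D,\qquad\la_j^D+\la_{j+1}^D\le\mu_jb,$$
and $E_j^{1/2}e^s\le\mu_j$. These give the remaining claims.
\end{proof}

The force acting on the $j$-th bubble is given by the next result, whose proof we postpone to \S\ref{s6}.

\begin{prop}\label{inter}
Let $v\in\NN_\delta$ with $T<\infty$. Set $\kappa_j=2D^2A(W_{j-1})B(W_j)$ for $j\ge2$, and $\kappa_1=1$. Then for $1\le j\le k$
$$\big|\ip\tau{w_j'}-\kappa_j\la_j^D\big|\le o(1)\la_j^D+C\la_{j+1}^D+C\mu_j\gamma\big(r_j+\la_j^{D-1}+\la_{j+1}^{D-1}\big).$$
\end{prop}

We draw two consequences. We have $|\ip\tau{w_j'}|\le T\|e^sw_j'\|_{L^2}\les\mu_jT$, and $\la_{j+1}^D/\mu_j\le\la b$. Dividing by $\mu_j$ and summing over $j$, we get $b\les T+o(1)(b+\gamma)$. With \eqref{rest2} this gives
\begin{equation}\label{coer}
\gamma+b\les T,\qquad r_j\les\mu_jT .
\end{equation}
In particular $T>0$, because $k\ge2$. We insert \eqref{coer} into the proposition and use
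\begin{equation}\label{cs}
\mu_jT\la_i^{D-1}\le\mu_j^2T^2+\la_i^{2D-2}=\mu_j^2T^2+o(1)\la_i^D .
\end{equation}
The result is
\begin{equation}\label{force}
\ip\tau{w_j'}=(\kappa_j+o(1))\la_j^D+O\big(\la_{j+1}^D+\mu_j^2T^2\big).
\end{equation}

\section{The equations for the scales}\label{s4}

In this section $v(t)$ solves \eqref{cyl} and lies in $\NN_\delta$ for $0\le t<t_1$. A dot denotes $\partial_t$.

\begin{lemma}\label{dot}
We have $|\dot s_j|+\|\dot w_j\|_j\les T/\mu_j$, and
\begin{equation}\label{cons}
\Big|\frac d{dt}J(w_j)\Big|+\Big|\frac d{dt}\|\tau\|_{-1}^2\Big|\les T^2 .
\end{equation}
\end{lemma}

\begin{proof}
At bounded distance from $s_j$ we have $[v_t]_0\les T/\mu_j$. Differentiating \eqref{sj} gives the bound for $\dot s_j$. Next,
$$L\dot w_j=h+(1-\chi_j)f'(w_j)\dot w_j,\qquad h=\chi_jf'(v)v_t+\dot\chi_j\big(f(v)-f(w_j)\big).$$
By \eqref{prod} and duality, $\|h\|_{-1}\les T/\mu_j$. Let $\phi=L^{-1}h$ and $\vartheta=\chi(|s-s_j|/3R)$. Then $L((1-\vartheta)\phi)=2\vartheta'\phi'+\vartheta''\phi$, so \eqref{greenj} gives $\|\phi\|_j\les\|\phi\|\les T/\mu_j$. The term containing $\dot w_j$ is absorbed as in Lemma \ref{dec}.

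By \eqref{coer}, $|\frac d{dt}J(w_j)|=|\ip{\tau_j}{\dot w_j}|\les T^2$. Finally,
$$\frac12\frac d{dt}\ip\tau{L^{-1}\tau}=\ip{-Lv_t+f'(v)v_t}{L^{-1}\tau}=-T^2+\ip{e^sv_t}{e^{-s}f'(v)L^{-1}\tau}.$$
The last term is $O(T^2)$ by \eqref{prod} and \eqref{young}.
\end{proof}

The bound for $\dot s_j$ is not integrable in time. We therefore replace $\mu_j^2$ by
$$m_j=M(w_j)-2\int_\CC e^{2s}w_j'\,\vp .$$
Since $D>2$, Lemma \ref{dec} gives $m_j=\mu_j^2\,(M(W_j)+o(1))\asymp\mu_j^2$. Put $F_j=\la_j^D/\mu_j^2$, with $F_1=F_{k+1}=0$.

\begin{prop}\label{ode}
There are functions $\nu_j(t)=2\kappa_j/M(W_j)+o(1)\asymp1$ and $\epsilon_j(t)$ such that
\begin{equation}\label{logm}
\frac d{dt}\log m_j=-\nu_jF_j+\epsilon_j,\qquad|\epsilon_j|\les\la_{j+1}^2F_{j+1}+T^2 .
\end{equation}
\end{prop}

\begin{proof}
We use \eqref{dM} and $\dot\vp=e^{-2s}\tau-\sum_i\dot w_i$. The two terms $\int e^{2s}w_j'\dot w_j$ cancel, and we are left with
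$$\dot m_j=-2\ip\tau{w_j'}-\int e^{2s}\tau_j\dot w_j-2\int e^{2s}\dot w_j'\,\vp+2\sum_{i\ne j}\int e^{2s}w_j'\dot w_i .$$
The second term is $O(\mu_j^2T^2)$ by \eqref{coer} and Lemma \ref{dot}. Since $D>3$, the third is bounded by
$$C\frac T{\mu_j}\,\gamma\int_\R e^{3s}E_j\,ds\les\mu_j^2T^2 .$$
In the last sum, the $i$-th term is bounded by $C\frac T{\mu_i}\int e^{2s}E_iE_j\,ds$. This is $\les T\mu_j\la_j^{D-1}$ if $i<j$, and $\les T\mu_j\la_{j+1}^{D-1}$ if $i>j$. By \eqref{cs} and \eqref{force},
$$\dot m_j=-(2\kappa_j+o(1))\la_j^D+O(\la_{j+1}^D+\mu_j^2T^2).$$
We divide by $m_j$ and note that $\la_{j+1}^D/\mu_j^2=\la_{j+1}^2F_{j+1}$.
\end{proof}

\begin{prop}\label{scales}
If $\int_0^{t_1}T^2\,dt\le1$, then for $0\le t<t_1$ we have $\la(t)\les\la(0)$, $\mu_1(t)\asymp\mu_1(0)$, and
\begin{equation}\label{rec}
\mu_j(t)^{2-D}\asymp\mu_j(0)^{2-D}+\int_0^t\mu_{j-1}^{-D}\,dt',\qquad j=2,\dots,k .
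\end{equation}
\end{prop}

\begin{proof}
Let $\Phi=\sum_{j\ge2}m_j/m_{j-1}\asymp\la^2$ and $H=\sum_{j\ge2}\la_j^2F_j$. By \eqref{logm},
$$\dot\Phi\le-cH+C\la^2H+C\sum_{j\ge3}\la_j^2F_{j-1}+C\Phi T^2 .$$
Write $x=\la_j$ and $y=\la_{j-1}$. Multiplied by $\mu_{j-1}^2$, the quantities $\la_j^2F_{j-1}$, $\la_j^2F_j$ and $\la_{j-1}^2F_{j-1}$ become $x^2y^D$, $x^D$ and $y^{D+2}$. Now
$$x^2y^D=y^{4/D}(x^D)^{2/D}(y^{D+2})^{1-2/D}\le y^{4/D}(x^D+y^{D+2}),$$
so the sum over $j\ge3$ is $o(1)H$. Hence $\dot\Phi\le-\frac c2H+C\Phi T^2$, and Gronwall's inequality gives
$$\Phi(t)+\int_0^tH\,dt'\les\Phi(0).$$
This proves the bound on $\la$, and shows that $\int_0^{t_1}|\epsilon_j|\,dt\les1$.

Set $\hat m_j=m_j\exp(-\int_0^t\epsilon_j)\asymp\mu_j^2$. Then $\hat m_1$ is constant. For $j\ge2$,
$$\frac d{dt}\hat m_j^{\frac{2-D}2}=\frac{D-2}2\,\nu_j\,\hat m_j^{\frac{2-D}2}F_j\asymp\mu_{j-1}^{-D},$$
which gives \eqref{rec}.
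\end{proof}

The numbers in \eqref{rates} satisfy $\alpha_1=0$ and $(D-2)\alpha_j=1+D\alpha_{j-1}$. By induction, \eqref{rec} implies
\begin{equation}\label{rates2}
\mu_j(t)\asymp(1+t)^{-\alpha_j},\qquad0\le t<t_1,
\end{equation}
with constants that depend on the initial scales but not on $t_1$.

\begin{lemma}\label{sup}
Under the assumption of Proposition \ref{scales}, for $0<t<t_1$,
$$|u(x,t)|\les t^{-a/2}+(|x|+\mu_k(t))^{-a},\qquad\|u(\cdot,t)\|_{L^\infty}\gtrsim\mu_k(t)^{-a}.$$
In particular, if $t_1<\infty$ the solution continues beyond $t_1$.
\end{lemma}

\begin{proof}
We use the standard $\ve$-regularity property. There is $\ve_0>0$ such that, if $\|u(t')\|_{L^{p+1}(B_\rho(x))}\le\ve_0$ for all $t-\rho^2<t'\le t$, then $|u(x,t)|\les\rho^{-a}$. To see this, test the equation with $|u|^{q-2}u$ times a cut-off. The potential $|u|^{p-1}$ is small in $L^{n/2}$, so Sobolev's inequality absorbs it. Finitely many steps of Moser's iteration put it in $L^r_{loc}$ with $r>\frac{n+2}2$, and the linear theory applies.

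As $\KK$ is compact in $L^{p+1}(\R^n)$, the norm of $W\in\KK$ in $L^{p+1}(B_{c(|x|+1)}(x))$ tends to $0$ with $c$, uniformly in $x$ and $W$. By \eqref{rec}, $\mu_j(t')\gtrsim\mu_k(t)$ for $t'\le t$ and all $j$. So for small $\delta$ and $c$ the property applies with $\rho=\min\{\sqrt t,\,c(|x|+\mu_k(t))\}$. This is the upper bound.

The lower bound holds because $\int_{|x|\le C\mu_k}|u|^{p+1}\gtrsim1$. The last statement follows from the upper bound and \eqref{rates2}.
\end{proof}

\section{Solving the problem}\label{s5}

We fix $\delta$ so small that the results above and the next lemma hold.

\begin{lemma}\label{return}
For each $\delta'>0$ there is $\ve>0$ with the following property. If $v\in\NN_\delta$, $\|\tau\|_{-1}+\la\le\ve$ and $\frac12S\le J(w_j)\le\frac54S$ for all $j$, then $v\in\NN_{\delta'}$.
\end{lemma}

\begin{proof}
Consider a sequence of such functions with $\ve\to0$. By \eqref{rest1}, $\vp\to0$ and $\tau_j\to0$. By Lemma \ref{PS}, a subsequence of $w_j(\cdot+s_j)$ converges, after translations, to an element of $\pm\KK$. Since $\|w_j-V_j\|$ is small, the translations are bounded and the sign is $(-1)^{j-1}$. Hence \eqref{Nd} holds with $\delta'$ along the subsequence.
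\end{proof}

\subsection{The initial conditions}
Let $\eta>0$ be small, and set $\Lambda=\eta^{-2}$ and $\sigma_j=-10(j-1)\Lambda$. Choose $\omega\in X\cap C_c^\infty(\CC)$ with $\|\omega-Q\|\le\eta^3$, and put $\omega_j=(-1)^{j-1}\omega(\cdot-\sigma_j)$. Fix $z\in X$ with $\|z\|\le\eta^3$. For $y\in\R^k$ with $|y|\le\eta$, let $v^y(t)$ be the solution with
$$v^y(0)=z+\sum_{j=1}^k(1+y_j)\,\omega_j .$$
Until the conclusion, constants are independent of $\eta$.

The translates of $Q$ interact by less than $\eta^3$. So $v^y(0)\in\NN_{C\eta}$, and at $t=0$
\begin{equation}\label{init}
\|\tau\|_{-1}\les\eta,\qquad\la\les e^{-10\Lambda},\qquad J=kS-\frac{p-1}2\|Q\|^2|y|^2+O(\eta^3).
\end{equation}
By Lemma \ref{dec}, $J(w_j(0))\to S$ as $\eta\to0$. Define
$$J_*=kS-\frac{p-1}4\|Q\|^2\eta^2 .$$
Let $t(y)$ be the first time at which $J(v^y(t))\le J_*$, and let $t(y)=t_{\max}$ if there is no such time. By \eqref{cyl} and \eqref{init},
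$$\int_0^{t(y)}T^2\,dt\les\eta^2 .$$

As long as $t<t(y)$ and the solution has stayed in $\NN_\delta$, we get from \eqref{cons}, Proposition \ref{scales} and \eqref{rest1} that
\begin{equation}\label{trap}
\|\tau\|_{-1}+\|\vp\|\les\eta,\qquad\la\les e^{-10\Lambda},\qquad\tfrac12S\le J(w_j)\le\tfrac54S .
\end{equation}
For small $\eta$, Lemma \ref{return} then gives $v^y(t)\in\NN_{\delta/2}$. The closure of $\NN_{\delta/2}$ lies in $\NN_\delta$. By continuity, the solution stays in $\NN_{\delta/2}$ and \eqref{trap} holds on all of $[0,t(y))$.

If $t(y)<\infty$, Lemma \ref{sup} shows that $t(y)<t_{\max}$. In that case $v^y(t(y))\in\NN_\delta$ satisfies \eqref{trap} and $J\le J_*$.

\subsection{The choice of the parameters}
We claim that $t(y)=\infty$ for some $y$. Suppose not. Since $T>0$ in $\NN_\delta$, the energy is strictly decreasing near $t(y)$. By continuous dependence, $t(y)$ and $\bar v:=v^y(t(y))$ are continuous in $y$.

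Let $s_j=s_j(\bar v)$ and $\theta_j=\sin\big(\frac\pi2\chi(|s-s_j|/\Lambda)\big)$. These functions have disjoint supports by \eqref{trap}. We define a continuous map on the ball $|y|\le\eta$ by
$$\Psi(y)=\big(N(\theta_1\bar v),\dots,N(\theta_k\bar v)\big).$$
If $|y|=\eta$, then $t(y)=0$ by \eqref{init}, and
$$\Psi_j(y)=N\big((1+y_j)Q\big)+O(\eta^3)=-(p-1)\|Q\|^2y_j+O(\eta^2).$$
So $\Psi(y)\cdot y<0$ on the boundary of the ball. By Brouwer's theorem, $\Psi(y)=0$ for some $y$. For this $y$ we have $J(\theta_j\bar v)\ge S$ for all $j$, since $\theta_j\bar v\ne0$.

Let $\theta_0=(1-\sum_{j\ge1}\theta_j^2)^{1/2}$. All the $\theta_j'$ are $O(\Lambda^{-1})$, and therefore
$$\|\bar v\|^2=\sum_{j=0}^k\Big(\|\theta_j\bar v\|^2-\int(\theta_j')^2\bar v^2\Big)\ge\sum_{j=1}^k\|\theta_j\bar v\|^2-C\eta^4 .$$
On the set where $|s-s_j|\ge\Lambda$ for all $j$, \eqref{trap} gives $\int|\bar v|^{p+1}\les\eta^{p+1}\le\eta^3$. Hence
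$$J(\bar v)\ge\sum_{j=1}^kJ(\theta_j\bar v)-C\eta^3\ge kS-C\eta^3>J_* .$$
This contradiction proves the claim.

\subsection*{Conclusion}
Let $v=v^y$ with $t(y)=\infty$. This solution is global, it satisfies \eqref{trap} for all times, and $\int_0^\infty T^2\,dt<\infty$. The rates \eqref{rates} are given by \eqref{rates2}, and the $L^\infty$ statements follow from Lemma \ref{sup}. In particular $\la(t)\to0$.

It remains to prove \eqref{forma}. By Lemma \ref{return} it suffices to show that $\|\tau(t)\|_{-1}\to0$. This quantity has a limit by \eqref{cons}, so we need only one sequence of times.

Choose $t_i\to\infty$ with $\rho_iT(t_i)\to0$, where $\rho_i=\sqrt{t_i}$, and let $\vartheta_i=1-\chi(e^s/\rho_i)$. Then
$$\frac d{dt}\int\vartheta_i^2e[v]=-\int\vartheta_i^2e^{2s}v_t^2-2\int\vartheta_i\vartheta_i'v'v_t\les\frac T{\rho_i}.$$
So for each fixed $t_*$ and large $i$,
$$\int\vartheta_i^2e[v(t_i)]\le\int\vartheta_i^2e[v(t_*)]+C\Big(\int_{t_*}^\infty T^2\,dt\Big)^{1/2}.$$
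Letting $i\to\infty$ and then $t_*\to\infty$, we get $\limsup_i\int\vartheta_i^2e[v(t_i)]\le0$.

At time $t_i$, \eqref{rest2} and \eqref{coer} give
$$\int(\vartheta_i')^2v^2\les(\rho_iT)^2+(\mu_1/\rho_i)^{2D}\to0 .$$
By \eqref{trap}, $v(t_i)$ is small in $L^{p+1}$ on the support of $\vartheta_i$. H\"older's and Sobolev's inequalities then yield
$$\int\vartheta_i^2e[v]\ge\frac18\|\vartheta_iv\|^2-C\int(\vartheta_i')^2v^2 .$$
Hence $\|\vartheta_iv(t_i)\|\to0$. With $\tilde\vartheta_i=1-\chi(e^s/2\rho_i)$ we have $\tilde\vartheta_i\tau(v)=\tilde\vartheta_i\tau(\vartheta_iv)$, and so at time $t_i$
$$\|\tau\|_{-1}\les\|(1-\tilde\vartheta_i)\tau\|_{L^2}+\|\tilde\vartheta_i\tau(\vartheta_iv)\|_{-1}\les\rho_iT+\|\vartheta_iv\|\to0 .$$
This proves \eqref{forma}.

Taking $z=0$ we obtain Theorem \ref{teo1}, with $u_0=\sum_j(1+y_j^0)\omega_j$ for some $|y^0|\le\eta$. For general $z$ we obtain Corollary \ref{coro1} with $c(z)=y-y^0$, after replacing $\eta$ by $\eta/2$. \qed

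\begin{remark}\label{rem}
Suppose that $\KK$ is finite. Since $w_j$ is continuous in $t$, the profile $W_{j,t}$ is eventually constant. Since $v(t)\in\NN_{\delta'}$ for large $t$ and any $\delta'>0$, both $\nu_j$ and $m_j/\mu_j^2$ converge. The proof of Proposition \ref{scales} then gives $\mu_j(t)=\beta_jt^{-\alpha_j}(1+o(1))$ with $\beta_j>0$, as in \eqref{old}.
\end{remark}

\section{Estimates for the interaction}\label{s6}

Here we prove Proposition \ref{inter}. Fix $j$ and let $w_0=0$. From $v=w+\vp$ and $Lw_i=f(w_i)-\tau_i$ we get
\begin{equation}\label{split}
\tau=f'(w_j)w_{j-1}+\big(-L\vp+f'(w_j)\vp\big)+\sum_i\tau_i+\mathcal R_1+\mathcal R_2,
\end{equation}
where
$$\mathcal R_1=f(v)-f(w)-f'(w_j)\vp,\qquad\mathcal R_2=f(w)-\sum_if(w_i)-f'(w_j)w_{j-1}.$$
We pair each term with $w_j'$, using $[w_j']_0\les E_j$.

\subsubsection*{The main term}
Let $j\ge2$. We have $\int E_j^pE_{j-1}\,ds\les\la_j^D$. Integration by parts and Lemma \ref{dec} give
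$$\ip{f'(w_j)w_{j-1}}{w_j'}=-\ip{f(w_j)}{w_{j-1}'}=-\ip{f(V_j)}{V_{j-1}'}+o(1)\la_j^D .$$
The signs of consecutive bubbles are opposite, and $pD>D+1$. Hence \eqref{tail} gives
$$-\ip{f(V_j)}{V_{j-1}'}=D\,A(W_{j-1})\,\la_j^D\int e^{Ds}f(W_j)Y+O(\la_j^{D+1})=\kappa_j\la_j^D+O(\la_j^{D+1}).$$

\subsubsection*{The linear term and the terms $\tau_i$}
Integrating by parts,
$$\ip{-L\vp+f'(w_j)\vp}{w_j'}=\ip{\vp'}{Lw_j-f(w_j)}=-\ip{\vp'}{\tau_j}.$$
As $\tau_j$ is supported in $|s-s_j|\le2R$, this is $O(\mu_j\gamma r_j)$ by \eqref{rest2}.

Since $J$ is invariant under translations, $\ip{\tau_j}{w_j'}=0$. For $i\ne j$,
$$|\ip{\tau_i}{w_j'}|\les\|\tau_i\|_{L^2}E_j(s_i)=o(1)(\la_j^D+\la_{j+1}^D).$$

\subsubsection*{Estimate of $\mathcal R_1$}
Since $p\ge2$, we have $|f'(x)-f'(y)|\les(|x|+|y|)^{p-2}|x-y|$. Thus
$$[\mathcal R_1]_0\les[\vp]_1^2+[\vp]_1\sum_{i\ne j}E_i .$$
By \eqref{rest2},
$$\int E_j[\vp]_1^2\,ds\les r_j\gamma\int E_j^{1/2}e^s\,ds\les\mu_j\gamma r_j .$$
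For $i\ne j$, again by \eqref{rest2},
$$\int E_iE_j[\vp]_1\,ds\les\gamma\int E_iE_je^s\,ds\les\mu_j\gamma\big(\la_j^{D-1}+\la_{j+1}^{D-1}\big).$$
Here we used that $\int E_iE_je^s\,ds$ is $\les\mu_i(\mu_j/\mu_i)^D$ for $i<j$, and $\les\mu_j(\mu_i/\mu_j)^D$ for $i>j$.

\subsubsection*{Estimate of $\mathcal R_2$}
Let $\hat w=\sum_{i\ne j}w_i$. Then $\mathcal R_2$ is the sum of
$$\mathcal R_{21}=f(w_j+\hat w)-f(w_j)-f(\hat w)-f'(w_j)\hat w,$$
$$\mathcal R_{22}=f(\hat w)-\sum_{i\ne j}f(w_i),\qquad\mathcal R_{23}=f'(w_j)\sum_{i\ne j,\,j-1}w_i .$$

Treating the cases $|y|\le|x|$ and $|x|\le|y|$ separately, one checks that
$$|f(x+y)-f(x)-f(y)-f'(x)y|\les(|x|+|y|)^{p-2}|x|^{1/2}|y|^{3/2}.$$
As $\frac32D>D+1$, it follows that
$$|\ip{\mathcal R_{21}}{w_j'}|\les\sum_{i\ne j}\int(E_iE_j)^{3/2}\,ds\les\la_j^{D+1}+\la_{j+1}^{D+1}.$$

Next, $|\ip{\mathcal R_{22}}{w_j'}|$ is bounded by a sum of integrals $\int E_iE_lE_j\,ds$ with three distinct indices. Each is $\les e^{-Dh}$, where $h$ is the diameter of $\{s_i,s_l,s_j\}$. This diameter covers at least two gaps between consecutive bubbles, and one of them is adjacent to $s_j$. Hence
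$$|\ip{\mathcal R_{22}}{w_j'}|\les\la^D(\la_j^D+\la_{j+1}^D).$$

Finally,
$$|\ip{\mathcal R_{23}}{w_j'}|\les\sum_{i\ne j,\,j-1}\int E_j^2E_i\,ds\les\la^D\la_j^D+\la_{j+1}^D .$$
Adding these estimates in \eqref{split} proves Proposition \ref{inter}. \qed

\end{document}
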